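\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Pseudoheavy fibers of moment maps as common zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{abstract}
We give a short direct proof of Kawasaki and Orita's theorem that every moment map on a closed symplectic manifold has a pseudoheavy fiber.
The non-negative functions of the moment map on which a partial symplectic quasi-state vanishes have a common zero,
and the fiber through it is pseudoheavy.
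The proof needs no stems, no (super)heavy subsets and no partition of unity.
As an application, we recover their theorem on the superheaviness of NPH-stems.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{sec:intro}

\subsection{Backgrounds}

Throughout the paper, $(M,\omega)$ is a non-empty closed symplectic manifold,
and $\mathbb{A}\subset C^{\infty}(M)$ is a finite-dimensional linear subspace on which the Poisson bracket vanishes.
Its \textit{moment map} $\Phi\colon M\to\mathbb{A}^{\ast}$ sends a point $x$ to the evaluation $F\mapsto F(x)$.
By a \textit{fiber} we mean a set $\Phi^{-1}(y)$ with $y\in\Phi(M)$.

Entov and Polterovich \cite[Theorem 2.1]{EP06} discovered that some fiber cannot be displaced from itself by a Hamiltonian diffeomorphism.
Their tool was a partial symplectic quasi-state $\zeta\colon C(M)\to\RR$ (see Definition \ref{def:psqs}).
Such a functional gives rise to three notions of rigidity.

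\begin{definition}[{\cite[Definition 1.3]{EP09}, \cite[Definition 1.5]{KO}}]\label{def:heavy}
We call a closed set $X\subset M$
\begin{enumerate}
\item \textit{$\zeta$-heavy} if every $H\in C(M)$ satisfies $\zeta(H)\geq\inf_XH$,
\item \textit{$\zeta$-superheavy} if every $H\in C(M)$ satisfies $\zeta(H)\leq\sup_XH$,
\item \textit{$\zeta$-pseudoheavy} if every open set $U\supset X$ contains the support of some $F\in C(M)$ with $\zeta(F)>0$.
\end{enumerate}
\end{definition}

Entov and Polterovich \cite{EP09} asked whether a $\zeta$-heavy fiber exists when $\zeta$ comes from spectral invariants.
Kawasaki and Orita introduced the third notion and obtained the following result, valid for all $\zeta$.

\begin{theorem}[{\cite[Theorem 1.7]{KO}}]\label{thm:main}
For every partial symplectic quasi-state $\zeta$ on $(M,\omega)$,
some fiber of the moment map $\Phi\colon M\to\mathbb{A}^{\ast}$ is $\zeta$-pseudoheavy.
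\end{theorem}

Mak, Sun, and Varolgunes \cite[Corollary 1.9]{MSV} later answered Entov and Polterovich's question affirmatively by means of relative symplectic cohomology.
For a general $\zeta$, however, heavy fibers need not exist \cite[Section 3]{KO}.
Recently, Dickstein \cite{D} used a colored partition of unity to find pseudoheavy thickened fibers of maps whose components need not commute,
assuming that $\zeta$ satisfies a Poisson bracket inequality.

\subsection{Main results}\label{sec:results}

Our purpose is to give a simpler proof of Theorem \ref{thm:main}.
It consists in saying where the pseudoheavy fibers are.
We put
\begin{equation}\label{eq:N}
	\cN=\{\,f\circ\Phi\mid f\in C^{\infty}(\mathbb{A}^{\ast}),\ f\geq 0,\ \zeta(f\circ\Phi)\leq 0\,\},
	\qquad
	Z=\bigcap_{F\in\cN}F^{-1}(0).
\end{equation}
In Section \ref{sec:proof}, we check from the axioms that $Z$ is non-empty and that the fiber through any point of $Z$ is $\zeta$-pseudoheavy.
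Each of these takes one short paragraph, and no result from the literature is used.
We compare this argument with the earlier ones in Section \ref{sec:comparison}.

The original proof rests on a theorem about \textit{$\zeta$-NPH-stems},
that is, fibers $X$ of a moment map such that no fiber different from $X$ is $\zeta$-pseudoheavy.
Although we do not need that theorem, it is important for the applications in \cite{KO}.
In Section \ref{sec:stem}, we show that the set $Z$ accounts for it as well.

\begin{proposition}\label{prop:Z}
The set $Z$ is $\zeta$-superheavy, and it equals the union of all $\zeta$-pseudoheavy fibers of $\Phi$.
\end{proposition}

\begin{corollary}[{\cite[Theorem 2.6]{KO}}]\label{cor:stem}
If $X$ is a $\zeta$-NPH-stem, then $X$ is $\zeta$-superheavy.
\end{corollary}


\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We recall the axioms, prove the theorem, and then discuss the origin of the argument.

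\subsection{Partial symplectic quasi-states}

We work with the same definition as Kawasaki and Orita.

\begin{definition}[{\cite[Definition 2.1]{KO}, following \cite[Section 4.5]{PR}}]\label{def:psqs}
We call $\zeta\colon C(M)\to\RR$ a \textit{partial symplectic quasi-state} if the following hold for all $F,G\in C(M)$.
\begin{description}
	\item[Normalization] $\zeta$ sends each constant function to its value.
	\item[Stability] $\min_M(F-G)\leq\zeta(F)-\zeta(G)\leq\max_M(F-G)$.
	\item[Semi-homogeneity] If $s>0$, then $\zeta(sF)=s\zeta(F)$.
	\item[Hamiltonian Invariance] If $\phi$ is a Hamiltonian diffeomorphism, then $\zeta(F\circ\phi)=\zeta(F)$.
	\item[Vanishing] If a Hamiltonian diffeomorphism displaces $\supp F$ from itself, then $\zeta(F)=0$.
	\item[Quasi-subadditivity] If $F$ and $G$ are smooth and $\{F,G\}=0$, then $\zeta(F+G)\leq\zeta(F)+\zeta(G)$.
\end{description}
\end{definition}

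We use only the quasi-subadditivity and the inequality $\min_MF\leq\zeta(F)$,
which is the stability for $G=0$, since $\zeta(0)=0$.
We also recall that smooth functions of $\Phi$ Poisson-commute.
Indeed, a basis $F_1,\ldots,F_k$ of $\mathbb{A}$ identifies $\Phi$ with $(F_1,\ldots,F_k)$, and the chain rule gives
\[
	\{f\circ\Phi,g\circ\Phi\}=\sum_{i,j}(\partial_if\circ\Phi)(\partial_jg\circ\Phi)\{F_i,F_j\}=0.
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:the proof}

\begin{proof}
Let $\cN$ and $Z$ be as in \eqref{eq:N}.
Each $F\in\cN$ has a zero, because $0\leq\min_MF\leq\zeta(F)\leq 0$.
By the quasi-subadditivity, $\cN$ is closed under addition.
Hence finitely many members of $\cN$ always have a common zero, namely any zero of their sum.
As $M$ is compact, there is a point $x_0\in Z$.

Put $y_0=\Phi(x_0)$ and let $U\supset\Phi^{-1}(y_0)$ be open.
The compact set $\Phi(M\setminus U)$ misses $y_0$,
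so there is a smooth bump function $f\geq 0$ on $\mathbb{A}^{\ast}$ with $f(y_0)=1$ whose support misses $\Phi(M\setminus U)$.
Then $F=f\circ\Phi$ is supported in $U$.
Since $F(x_0)\neq 0$, we have $F\notin\cN$, which means that $\zeta(F)>0$.
Thus $\Phi^{-1}(y_0)$ is $\zeta$-pseudoheavy.
\end{proof}

\subsection{Comparison with earlier proofs}\label{sec:comparison}

Kawasaki and Orita \cite[Section 2.2]{KO} first prove Corollary \ref{cor:stem}.
For this, they decompose functions on $\mathbb{A}^{\ast}$ by a partition of unity,
majorize continuous functions on $M$ by functions of $\Phi$,
and apply a criterion for superheaviness \cite[Proposition 4.1]{EP09}.
If no fiber were pseudoheavy, all fibers would then be superheavy,
and they rule this out by the intersection properties in \cite[Theorem 1.4]{EP09}.
None of these steps occurs in Section \ref{sec:the proof}.

The closest earlier argument is Entov and Polterovich's proof of the existence of a non-displaceable fiber \cite[Section 4]{EP06}.
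It adapts to Theorem \ref{thm:main}, and this adaptation is the shortest other proof that we know.
One assumes that no fiber is pseudoheavy, selects for each fiber a neighborhood witnessing this,
passes to a finite open cover of $\Phi(M)$ whose preimage refines these neighborhoods,
and constructs a subordinate partition of unity $\{\rho_i\}$.
The contradiction is $1=\zeta(1)\leq\sum_i\zeta(\rho_i\circ\Phi)\leq 0$.

The idea of combining compactness with sums of commuting functions is therefore theirs,
and our proof can be seen as a dual form of it.
The saving over this adaptation is smaller than the saving over \cite{KO}.
The inequality $\min_MF\leq\zeta(F)$ makes it unnecessary for the functions to add up to $1$,
so that a single bump function takes the place of the family of neighborhoods, the cover and the partition of unity.
Moreover, the proof becomes direct, and by Proposition \ref{prop:Z} it finds every pseudoheavy fiber.

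\begin{remark}
The first paragraph of our proof imitates the classical proof that the members of a proper ideal of $C(X)$ have a common zero when $X$ is compact (see \cite[Chapter 4]{GJ}).
Families with $\sum_i\rho_i\geq 1$ already replace partitions of unity in \cite[Theorem 1.7]{EPZ}.
When $\zeta$ is additive on commuting functions, $f\mapsto\zeta(f\circ\Phi)$ is given by a probability measure with support $\Phi(Z)$;
this support was used to study stems in \cite[Lemma 3.2]{EP06}.
\end{remark}


\section{Superheaviness of NPH-stems}\label{sec:stem}

This section is not needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:Z}]
The set $Z$ is closed, and it is non-empty by Section \ref{sec:the proof}.
Let $H\in C(M)$ and $c>\sup_ZH$.
The compact set $K=\{H\geq c\}$ is disjoint from $Z$,
so there are finitely many members of $\cN$ without a common zero in $K$.
Their sum $F\in\cN$ is positive on $K$ (take $F=0$ if $K$ is empty).
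For a large positive integer $n$, we then have $H-nF\leq c$ on $K$.
The same holds outside $K$, where $H<c$ and $F\geq 0$.
Since $nF\in\cN$, the stability gives
\[
	\zeta(H)\leq\zeta(nF)+c\leq c.
\]
Letting $c$ decrease to $\sup_ZH$, we see that $Z$ is $\zeta$-superheavy.

The members of $\cN$ are constant on fibers, so $Z$ is a union of fibers.
These are $\zeta$-pseudoheavy by Section \ref{sec:the proof}.
Any other fiber lies in the open set $M\setminus Z$.
Every $H\in C(M)$ supported in this set satisfies $\zeta(H)\leq\sup_ZH=0$,
so such a fiber is not $\zeta$-pseudoheavy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stem}]
Take a moment map $\Phi$ which exhibits $X$ as a $\zeta$-NPH-stem.
The corresponding set $Z$ is a non-empty union of $\zeta$-pseudoheavy fibers, and hence $Z=X$.
By Proposition \ref{prop:Z}, this set is $\zeta$-superheavy.
\end{proof}


\end{document}
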